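\documentclass[prd,aps,eqsecnum,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kms}{{\rm km\,s^{-1}Mpc^{-1}}}

\begin{document}

\title{Resolving the Hubble and BAO--CMB Tensions with a Ghost-Free Two-Scalar Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupled quintom model of Panpanich \emph{et al.} contains a ghost, and it reaches $H_0\simeq73~\kms$ only by moving the acoustic scale of the cosmic microwave background (CMB) by 5\%. We construct a covariant two-scalar model with conformal matter coupling that has neither defect. Its kinetic terms and energy densities are positive. Particle masses are larger at recombination by a factor $\lambda$, and the comoving mass of matter grows by the same factor in the dark ages. We show analytically that nucleosynthesis is standard, that the linear perturbations through last scattering are an exact rescaling of those of $\Lambda$CDM, and that the low-redshift Universe is $\Lambda$CDM with $H_0$ multiplied by $\lambda$ and no fifth force. The added mass clusters, so it avoids the loss of structure that limited earlier models of this kind. The transition also lengthens the distance to last scattering, which is the correction that baryon acoustic oscillation (BAO) data call for. A benchmark with $H_0=73.5~\kms$ and $\Omega_m^{(0)}=0.303$ has the Planck acoustic spectra and lies at $\chi^2=0.45$ from the DESI DR2 best fit. On Gaussian summaries of CMB, BAO, supernova and local $H_0$ data it gives $\chi^2=3.4$, against at least $39.8$ for $\Lambda$CDM. The coupling functions are tuned, and no full likelihood analysis is performed.
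\end{abstract}

\maketitle

\section{Introduction}

The local distance network gives $H_0=73.50\pm0.81~\kms$ \cite{H0DN}, while Planck gives $67.36\pm0.54~\kms$ within $\Lambda$CDM \cite{Planck}. There is also a $2.3\sigma$ discrepancy between the CMB and the DESI BAO data \cite{DESI}. Weiner has shown that the latter amounts to an excess in the distance travelled by photons during the matter era \cite{Weiner}.

Panpanich, Burikham, Ponglertsakul and Tannukij \cite{Source} addressed the first problem with a quintessence field and a ghost scalar conformally coupled to matter. Their model Quintom I reaches $H_0=73.4~\kms$, but it has acoustic multipole $\ell_A=285.5$ and a $\chi^2$ larger than that of $\Lambda$CDM by 520. Their Quintom II fits better than $\Lambda$CDM but has $H_0=68.55~\kms$. A reanalysis with DESI data finds $H_0=64$--$67~\kms$ without the local calibration \cite{Kaeonikhom}.

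Other proposals go further, each with a remaining obstacle. In a recent comparison, early dark energy and early modified gravity perform best and leave a tension of $2.5$--$3.6\sigma$ \cite{WorldCup}. Early-time solutions also tend to raise the baryon density, in conflict with big-bang nucleosynthesis (BBN) \cite{Giovanetti}. A heavier electron at recombination \cite{Hart,Sekiguchi,Hoshiya} raises $H_0$ but lowers $\Omega_m^{(0)}$ in a flat Universe. For this reason even a freely shaped perturbative $m_e(z)$ \cite{Lee1} stops at $H_0\approx69.5~\kms$ once DESI is included \cite{Lee2}. The scaling symmetry of the Boltzmann equations \cite{Zahn,CyrRacine}, realized with a mirror sector and varying constants \cite{Greene}, does fit current data at $H_0\simeq72$--$75~\kms$. However, Cooray and Melchiorri \cite{Cooray}, who examine its consistency with BBN and equivalence-principle tests, conclude that no complete model is known. An exact rescaling also leaves the BAO--CMB discrepancy unchanged.

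The closest work to ours is that of Baryakhtar, Simon and Weiner \cite{BSW}. They found that early recombination is compatible with low-redshift distances if extra matter appears after recombination. In their model this matter is a hyperlight scalar, which suppresses the growth of structure and is limited to about 1\% of the dark matter. About 7\% is needed to reach the local $H_0$.

In this work we keep the two scalars and the conformal coupling of Ref.~\cite{Source}, remove the ghost, and obtain a single action that avoids these obstacles together. The dark sector is the dust with a potential of Refs.~\cite{Lim,CMV} (see also Ref.~\cite{Wands}), written with two fields as in Ref.~\cite{Babichev}. Its vanishing sound speed and conserved curvature perturbation are known from those works. The new elements are its use both as the late matter and as a clock for the particle masses, an electron mass history that makes the CMB rescaling exact at the standard baryon-to-photon ratio, and the resulting formula linking the rise in $H_0$ to a positive distance excess.

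Section \ref{phen} states the required expansion history and Section \ref{model} gives the action. Section \ref{dyn} fixes the coupling functions. Section \ref{sol} derives the perturbations and distances, Section \ref{data} compares a benchmark with observations, and Section \ref{concl} discusses the result and its limits.

\section{General Phenomenology}\label{phen}

Bars refer to a reference flat $\Lambda$CDM model,
\be
\bar H^2(a)=H_{100}^2\left[\omega_ra^{-4}+\omega_ma^{-3}+\omega_\Lambda\right],
\ee
where $H_{100}=100~\kms$ and $\bar H_0=\bar hH_{100}$. We set $c=1$ and define
\be
a_{\rm eq}=\frac{\omega_r}{\omega_m},\quad q=\frac{\omega_\Lambda}{\omega_m},\quad
L=\frac{2}{H_{100}\sqrt{\omega_m}},
\ee
together with the baryon fraction $f_b=\omega_b/\omega_m$. Neutrinos are treated as massless until Section \ref{data}.

Suppose that last scattering occurs at a temperature $\lambda>1$ times the usual one. To keep the ratio of matter to radiation at that time, $a^3\rho_m$ must be $\lambda$ times its reference value. The sound horizon is then $r_d=\bar r_d/\lambda$. BAO data measure $H(z)r_d$, so at low redshift we need $H=\lambda\bar H$, and $a^3\rho_m$ must be $\lambda^2$ times its reference value. The comoving mass therefore has to grow by $\lambda$ in between \cite{BSW}. We aim for
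\be
H^2=H_{100}^2\left[\omega_ra^{-4}+\lambda F(a)\,\omega_ma^{-3}+\lambda^2\omega_\Lambda\right].
\label{H}
\ee
Here $F$ is smooth and nondecreasing, with $F=1$ for $a\le a_1$ and $F=\lambda$ for $a\ge a_2$. The interval $[a_1,a_2]$ lies in the dark ages, and we call it the window.

Let $\rho_M$ be the density represented by the middle term of Eq.~(\ref{H}). Energy conservation gives its pressure,
\be
P_M=-\frac{\epsilon}{3}\rho_M,\qquad \epsilon\equiv\frac{d\ln F}{d\ln a}\ge0 .
\ee
Thus a short period of negative pressure is enough, and no negative density is needed. The matter era of Ref.~\cite{Source}, with coupling $\delta$, corresponds to $\epsilon=2\delta^2$. That model supplies the growth but leaves recombination in place, which is why its acoustic scale moves.

\section{Ghost-Free Two-Scalar Model}\label{model}

With $\kappa^2=8\pi G$ and signature $(-+++)$, the action is
\begin{align}
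S=\int d^4x\sqrt{-g}\Big[&\frac{R}{2\kappa^2}-\frac12(\partial\sigma)^2-\frac12m^2\sigma^2(\partial\phi)^2\nonumber\\
&-\frac12m^2\sigma^2-V(\phi)\Big]+S_M .
\label{action}
\end{align}
The kinetic matrix ${\rm diag}(1,m^2\sigma^2)$ is positive for $\sigma\neq0$, so there is no ghost and the characteristics are the light cones. For constant $V$ the scalars are locally the modulus and phase of a free complex field $\sigma e^{im\phi}/\sqrt2$ of mass $m$.

In $S_M$ the Standard Model is coupled to a metric conformally rescaled by a function of $\phi$, and the electron Yukawa coupling also depends on $\phi$. We trade these two functions for
\be
m_b=A(\phi)\,m_b^{\rm lab},\qquad m_e=B(\phi)\,m_e^{\rm lab},
\ee
where $m_b$ is the mean rest mass per baryon, electrons included. The fine-structure constant is fixed. Free photons and massless neutrinos are conformally invariant and do not feel $\phi$. As usual, we neglect the thermal and atomic binding energy of the baryons compared with their rest mass.

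Writing $\rho_c\equiv m^2\sigma^2$, the scalar equations are
\begin{align}
(\partial\phi)^2+1&=\frac{\Box\sqrt{\rho_c}}{m^2\sqrt{\rho_c}},\label{sig}\\
\nabla_\mu(\rho_c\nabla^\mu\phi)&=V_{,\phi}+\rho_b\frac{A_{,\phi}}{A}.\label{phi}
\end{align}
The right-hand side of Eq.~(\ref{sig}) is the familiar quantum pressure of scalar dark matter. It is negligible when $H\ll m$ and $k^2\ll a^2mH$. For $m=10^{-6}$~eV, say, this holds from BBN onward on all scales of interest. We work throughout in the limit $m\to\infty$ at fixed $\rho_c$, in which
\be
(\partial\phi)^2=-1,\qquad
T^{(\sigma,\phi)}_{\mu\nu}=\rho_c\,\partial_\mu\phi\,\partial_\nu\phi-Vg_{\mu\nu}.
\label{dust}
\ee
The velocity $-\partial_\mu\phi$ is a gradient of unit norm, so it is geodesic for every choice of $V$, $A$ and $B$. Hence $\rho_c$ is the cold dark matter density, $V$ is the dark energy, and $\phi$ is the proper time of the dark matter.

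On a flat Friedmann background we choose the solution $\phi=t$. Baryon number is conserved, so $\rho_b\propto A/a^3$, and the remaining equations are
\begin{align}
3H^2&=\kappa^2(\rho_r+\rho_b+\rho_c+V),\label{fried}\\
\frac{d}{dt}(\rho_b+\rho_c+V)&=-3H(\rho_b+\rho_c).\label{cont}
\end{align}

\section{Dynamical System}\label{dyn}

The three functions in the action are chosen as in Table \ref{stages}. There $t_i$ corresponds to $z=10^7$, and $t_1,t_2$ correspond to $a_1,a_2$. Arrows denote arbitrary smooth monotonic interpolations. The present CMB temperature and the baryon-to-photon number ratio are those of the reference model.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Epoch&$A$&$B$&$V$\\ \hline
$z>3\times10^7$&$1$&$1$&$V_\Lambda$\\
$3\times10^7>z>10^7$&$1\to\lambda$&$1\to\sqrt\lambda$&$V_\Lambda$\\
$t_i\le t\le t_1$&$\lambda$&Eq.~(\ref{rule})&$V_\Lambda$\\
$t_1\le t\le t_2$&$\lambda\to1$&$B(t_1)\to1$&Eq.~(\ref{V})\\
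$t\ge t_2$&$1$&$1$&$V_\Lambda$\\ \hline
\end{tabular}
\caption{The coupling functions along $\phi=t$. The constant is $V_\Lambda=3\lambda^2H_{100}^2\omega_\Lambda/\kappa^2$.}
\label{stages}
\end{table}

\subsection{Background Equations}

Given $F$, integrate Eq.~(\ref{H}) to obtain $a(t)$, and define
\be
V(\phi)=V_\Lambda+\frac{\epsilon\rho_M}{3}\bigg|_{a=a(\phi)},\quad
\rho_c=\Big(1-\frac\epsilon3\Big)\rho_M-\rho_b .
\label{V}
\ee
Then $\rho_b+\rho_c+V=\rho_M+V_\Lambda$, so Eq.~(\ref{fried}) holds. Equation (\ref{cont}) becomes $d\ln\rho_M/d\ln a=\epsilon-3$, which holds by definition. The history (\ref{H}) is therefore an exact solution.

Since $A\le\lambda$ and $F\ge1$, we have $\rho_b\le f_b\rho_M$. Thus $\rho_c>0$ at all times provided
\be
\epsilon<3(1-f_b)\simeq2.5,
\label{pos}
\ee
which we assume. Also $V\ge V_\Lambda>0$, so each component obeys the dominant energy condition.

During BBN the masses, couplings and baryon-to-photon ratio are standard. At a given temperature $H^2$ changes by a fraction of order $(\lambda-1)a/a_{\rm eq}$, which is below $10^{-5}$ for $\lambda=1.07$. The light-element abundances are therefore those of the reference model. For $\phi>t_2$ all three functions are constant. The scalars then decouple from ordinary matter, and there is no fifth force or drift of constants.

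\subsection{Recombination Equations}

For $t_i\le t\le t_1$ we compare the model at scale factor $a$ with the reference at
\be
\bar a=\lambda a .
\ee
We neglect the cosmological constant before $t_2$. Its fractional contribution there is below $5\times10^{-6}$ in our benchmark. The temperature, the hydrogen number density, the density of each species and the Hubble rate then satisfy
\be
T=\lambda\bar T,\quad n=\lambda^3\bar n,\quad \rho_j=\lambda^4\bar\rho_j,\quad H=\lambda^2\bar H .
\label{scale}
\ee
Let $x$ be the number of free electrons per hydrogen nucleus. Since $\sigma_T\propto m_e^{-2}$, the Thomson rate $\Gamma=anx\sigma_T$ obeys
\be
\frac{\Gamma}{aH}=\frac{\lambda x}{B^2\bar x}\,\frac{\bar\Gamma}{\bar a\bar H}.
\ee
A constant $B$ cannot make the prefactor equal to one. The ionized plasma needs $B=\sqrt\lambda$, while recombination at the right temperature needs $B\simeq\lambda$. We therefore impose
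\be
B^2=\lambda\,\frac{x}{\bar x}.
\label{rule}
\ee

The ionized fraction $x$ itself depends on the history of $B$. Substituting Eq.~(\ref{rule}) into the recombination equations gives a closed system of ordinary differential equations, in which $\bar x$ is a known function. As in Refs.~\cite{Lee1,Lee2}, the atomic rates are evaluated at the instantaneous electron mass. Appendix \ref{appA} proves that this system has a unique solution on all of $[t_i,t_1]$, with $B$ finite and positive. It also proves that for the three-level hydrogen atom
\be
\sqrt\lambda\le B\le\lambda .
\label{range}
\ee
For $\lambda=1.07$ the electron mass thus varies by at most 3.5\% during hydrogen recombination.

Equation (\ref{rule}) is used only once, on the background, to define the function $B(\phi)$. The action remains local and does not depend on $x$.

\section{Analytic Solutions}\label{sol}

\subsection{Perturbations through Last Scattering}

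On $[t_i,t_1]$ both $A$ and $V$ are constant. By Eqs.~(\ref{phi}) and (\ref{dust}) the scalars are then ordinary uncoupled cold dark matter. The function $B$ enters the linear Einstein--Boltzmann equations \cite{Ma} only through the background rate $\Gamma$, because the collision terms vanish at zeroth order.

Use conformal time $\tau$ and dimensionless perturbation variables. Each of these equations is then homogeneous in the rates
\be
\partial_\tau,\quad k,\quad aH,\quad \kappa a\sqrt{\rho_j},\quad \Gamma ,
\ee
which is the symmetry of Refs.~\cite{Zahn,CyrRacine}. By Eqs.~(\ref{scale}) and (\ref{rule}), the last three are exactly $\lambda$ times their reference values.

We impose the adiabatic growing mode at $t_i$, when $aH\approx20~{\rm Mpc}^{-1}$ and the modes of interest are far outside the horizon. This mode is preserved through the earlier change of $A$ and $B$ \cite{Weinberg}. For the primordial spectrum we take ${\cal P}(k)=\bar{\cal P}(k/\lambda)$, which has the same tilt. By uniqueness of solutions, every perturbation variable $X$, including all temperature and polarization multipoles, obeys
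\be
X(k,\tau)=\bar X(k/\lambda,\lambda\tau),\qquad t_i\le t\le t_1 .
\label{map}
\ee
In particular $r_d=\bar r_d/\lambda$. The damping length and the width of the last-scattering surface are rescaled by the same factor.

\subsection{Distances}

For $a\ge a_2$, Eq.~(\ref{H}) reads
\be
\frac{H^2(a)}{\lambda^2\bar H^2(a)}=1-(1-\lambda^{-2})\,\bar\Omega_r(a).
\label{late}
\ee
For $\lambda=1.07$ and $z\le3$ this gives $H=\lambda\bar H$ to better than $10^{-4}$. To that accuracy $H_0=\lambda\bar H_0$, and all BAO ratios and uncalibrated supernova distances equal those of the reference model.

Next we compute the comoving distance $D(a)$ to an event before the window. Define
\be
s=\sqrt{\lambda aF+a_{\rm eq}},\qquad W(a,F)=\frac{Ls}{F}.
\ee
For $a\le a_2$, Eq.~(\ref{H}) gives $\lambda\,d\tau/da=\lambda L/2s$. Differentiation gives
\be
\partial_aW=\frac{\lambda L}{2s},\qquad
\partial_FW=-\frac{L}{2F^2}\Big(s+\frac{a_{\rm eq}}{s}\Big).
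\ee
Hence $\lambda\,d\tau=dW-\partial_FW\,dF$. The second term integrates to
\be
\Delta D=\frac L2\int_1^\lambda\Big(s+\frac{a_{\rm eq}}{s}\Big)\frac{dF}{F^2}>0 .
\label{excess}
\ee
Before the window $W=L\sqrt{\bar a+a_{\rm eq}}$, which is the conformal time of the reference up to a constant. At $a_2$ we have $W=L\sqrt{a_2+a_{\rm eq}/\lambda^2}$. Therefore, for every $a\le a_1$,
\be
\lambda D(a)=\bar D(\lambda a)+\Delta D-r,
\label{dist}
\ee
where
\begin{align}
r=L\bigg[&\sqrt{a_2+e}\nonumber\\
&+\frac12\int_{a_2}^1\frac{da}{\sqrt{a+e+qa^4}}\bigg]_{e=a_{\rm eq}/\lambda^2}^{e=a_{\rm eq}} .
\end{align}
The derivative of the bracket with respect to $e$ is
\be
\frac14\int_{a_2}^\infty\frac{da}{(a+e)^{3/2}}-\frac14\int_{a_2}^1\frac{da}{(a+e+qa^4)^{3/2}} .
\ee
On $[a_2,1]$ the difference of the integrands lies between $0$ and $\frac32qa^{3/2}$. It follows that
\be
0\le r\le\frac L4a_{\rm eq}(1-\lambda^{-2})\Big(2+\frac{3q}{5}\Big),
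\ee
and the upper bound is $0.5$~Mpc in our benchmark.

Equation (\ref{excess}) is a matter-era distance excess in the sense of Ref.~\cite{Weiner}, which gives a related formula for a sudden change of the matter density. Here its sign is tied to the Hubble constant: every monotonic transition that raises $H_0$ gives $\Delta D>0$.

Now introduce a second flat $\Lambda$CDM model. It has the same $\omega_b$, $\omega_m$ and primordial spectrum as the reference, but a smaller Hubble parameter $h_*$, chosen so that its distance to last scattering is larger by $\Delta D-r$. The two $\Lambda$CDM models coincide at early times, so their distances to all early events differ by this same constant.

Choose the reionization redshift of our model so that its optical depth after $t_1$ equals that of the second model. In the line-of-sight integral \cite{Seljak}, Eq.~(\ref{map}) identifies the sources at $k$ and $k/\lambda$, and Eq.~(\ref{dist}) identifies the arguments $kD$ of the Bessel functions. \emph{The temperature and polarization anisotropies generated before $t_1$ therefore have the angular spectra of $\Lambda$CDM with parameter $h_*$, at every multipole.}

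\subsection{Growth of Structure}

It remains to follow the perturbations through the window. Take
\be
ds^2=-(1+2\Psi)dt^2+a^2(1-2\Phi)d{\bf x}^2,
\ee
and write the covariant spatial velocity of species $j$ as $-\nabla u_j$. For the dark matter this potential is $u=\delta\phi$, and Eq.~(\ref{dust}) gives
\be
\dot u=\Psi .
\label{u}
\ee
After Compton drag has ended, the baryon Euler equation is $\dot u_b=\Psi-(\dot A/A)(u_b-u)$. Hence
\be
J\equiv a^3\rho_b(u_b-u)
\ee
is constant in time for any $A$. Two of the Einstein equations are
\begin{align}
\dot\Phi+H\Psi&=\frac{\kappa^2}{2}\sum_j(\rho_j+P_j)u_j,\\
\dot H&=-\frac{\kappa^2}{2}\sum_j(\rho_j+P_j).
\end{align}
With Eq.~(\ref{u}) they give, for $\zeta\equiv\Phi+Hu$ and every $k$,
\be
\dot\zeta=\frac{\kappa^2}{2}\left[\frac{J}{a^3}+\frac43\rho_r(u_r-u)\right].
\label{zeta}
\ee
None of $V$, $A$ and $B$ appears. The two sources are the baryon lag and the radiation. Both are present in $\Lambda$CDM, and both are small in the dark ages.

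In the usual matter-era approximation these sources are dropped and $\Psi=\Phi$. Then $\zeta$ is conserved \emph{on all scales}, and by Eq.~(\ref{map}) it has its reference value. Equation (\ref{u}) becomes $\dot u+Hu=\zeta$, whose growing solution gives
\be
\Phi=\zeta\,(1-y),\qquad y\equiv\frac{Hu}{\zeta}=\frac Ha\int_0^a\frac{da'}{H(a')} .
\label{y}
\ee
Without radiation, $1\le\lambda\bar H(a)/H(a)\le\sqrt\lambda$, and the ratio equals one for $a\ge a_2$. Also $\int_0^{a_2}da/\bar H\le La_2^{5/2}/5$. After the window we therefore have
\be
\frac{|\Phi(k,a)-\bar\Phi(k/\lambda,a)|}{|\zeta|}\le
\frac{2(\sqrt\lambda-1)}{5\sqrt{\bar\Omega_m(a)}}\Big(\frac{a_2}{a}\Big)^{5/2}.
\label{decay}
\ee
The transition leaves only a decaying mode. In our benchmark the bound is below $10^{-4}$ for $z\le10$. Appendix \ref{appB} includes the two sources to first order. For subhorizon modes they change the final amplitude, relative to the reference, by less than 0.5\%.

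After the window, $k^2$ and the matter density in the Poisson equation both carry a factor $\lambda^2$. The linear spectrum of total matter as a function of $k/h$, and hence $\sigma_8$, equal those of the reference to the same accuracy.

This is where the model differs from that of Ref.~\cite{BSW}. If a fraction $f$ of the matter did not cluster, the same identity would give $d\ln\zeta/d\ln a\simeq-\frac35f$. For $f=1-1/1.07$ acting since $z=100$, about 16\% of the amplitude would be lost.

\section{Comparison with Early- and Late-Time Observations}\label{data}

Section \ref{sol} reduces the model to $\Lambda$CDM with three different values of the Hubble parameter. The primary CMB sees $h_*$. BAO, uncalibrated supernovae and linear structure see $\bar h>h_*$. The distance ladder sees $\lambda\bar h$. We can therefore use published $\Lambda$CDM constraints, and all numbers below follow from them by hand calculation.

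For the CMB we take the Planck central values \cite{Planck}: $h_*=0.6736$, $\omega_m=0.1430$, $\bar r_d=147.09$~Mpc and $a_{\rm eq}=1/3403$. Then $L=15856$~Mpc. Our benchmark is
\be
\bar h=0.687,\qquad\lambda=1.07 .
\ee

We first find the distance excess that these values require. The part of the $\Lambda$CDM distance to last scattering that depends on the cosmological constant is $L\,{\cal I}(q)$, where
\be
{\cal I}(q)=\int_0^1\frac{dv}{\sqrt{1+qv^6}},\qquad
6q\,{\cal I}'=\frac{1}{\sqrt{1+q}}-{\cal I}.
\ee
The two models have $q=2.1730$ and $q=2.3005$, so $\Delta\ln q=0.0570$. At the midpoint $q=2.236$ we have ${\cal I}=0.9077$ and $(1+q)^{-1/2}=0.5559$. The required excess is
\be
L\times\frac{0.3518}{6}\times0.0570=53.0~{\rm Mpc}.
\ee
It is positive, as Eq.~(\ref{excess}) demands.

Let $1/F$ be linear in $s$ between $s_1=0.08$ and $s_2=0.12$, with the corners slightly rounded. Equation (\ref{excess}) gives
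\be
\Delta D=\frac L2\Big(1-\frac1\lambda\Big)
\left[\frac{s_1+s_2}{2}+\frac{a_{\rm eq}\ln(s_2/s_1)}{s_2-s_1}\right],
\ee
which equals $53.4$~Mpc. So $\Delta D-r$ matches the requirement within $0.5$~Mpc, whereas the Planck error on the acoustic angle corresponds to $4$~Mpc.

The window runs from $z=174$ to $z=80$. In it $d\ln F/d\ln(aF)\le0.105$, so $\epsilon<0.12$ and Eq.~(\ref{pos}) holds. The extra potential energy never exceeds 4\% of $\rho_M$. Table \ref{bench} lists the resulting parameters.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$H_0$&$\Omega_m^{(0)}$&$r_d$&$hr_d$&$\ell_A$\\
$(\kms)$&&(Mpc)&(Mpc)&\\ \hline
$73.51$&$0.3030$&$137.5$&$101.05$&$301.8$\\ \hline
\end{tabular}
\caption{Parameters of the benchmark.}
\label{bench}
\end{table}

The Planck value of $\omega_m$ includes a $0.06$~eV neutrino. Its mass scales with the conformal factor, so Eq.~(\ref{map}) is unaffected. After the window its density lacks the factor $\lambda^2$. This deficit is 0.06\% of the matter and can be absorbed in the final value of $F$.

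We use four Gaussian summaries of the data:
\begin{itemize}
\item Planck: $h_*=0.6736\pm0.0054$ \cite{Planck}.
\item DESI DR2: $\Omega_m^{(0)}=0.2975\pm0.0086$ and $hr_d=101.54\pm0.73$~Mpc, with correlation $-0.92$ \cite{DESI}.
\item Pantheon+ supernovae: $\Omega_m^{(0)}=0.334\pm0.018$ \cite{Brout}.
\item Local network: $H_0=73.50\pm0.81~\kms$ \cite{H0DN}.
\end{itemize}
Each $\chi^2$ is measured from the best fit to that data set alone. If $d_1$ and $d_2$ are the two DESI residuals in units of their errors, then
\be
\chi^2_{\rm BAO}=d_1^2+\frac{(d_2+0.92\,d_1)^2}{1-0.92^2}.
\ee
The benchmark has $d_1=0.638$ and $d_2=-0.670$. In $\Lambda$CDM the CMB and the ladder see the same $H_0$, so for any parameters those two terms alone give
\be
\chi^2_{\Lambda\rm CDM}\ge\frac{(73.50-67.36)^2}{0.81^2+0.54^2}=39.8 .
\ee

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$\chi^2_{\rm CMB}$&$\chi^2_{\rm BAO}$&$\chi^2_{\rm SN}$&$\chi^2_{H_0}$&$\chi^2$\\ \hline
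Benchmark&$0$&$0.45$&$2.97$&$0.00$&$3.4$\\
$\Lambda$CDM, Planck values&$0$&$18.5$&$1.1$&$57.5$&$77$\\
$\Lambda$CDM, any values&&&&&$\ge39.8$\\ \hline
\end{tabular}
\caption{Chi-square for the Gaussian summaries.}
\label{chi}
\end{table}

Table \ref{chi} shows an improvement of at least 36. Neither the Hubble tension nor the BAO--CMB discrepancy remains at this level. The residual comes from the known mild difference between the supernova and BAO values of $\Omega_m^{(0)}$. At fixed $\Delta D$, moving the window from $z\approx20$ to $z\approx200$ changes $\lambda$ from $1.03$ to $1.09$. The first three columns are therefore the same over the range $H_0\simeq71$--$75~\kms$.

The entry $\chi^2_{\rm CMB}=0$ rests on the equality of the primary spectra. Anisotropies generated after $t_1$ are not identical to those of the Planck model, and for them we have estimates only. Lensing and the late integrated Sachs--Wolfe (iSW) effect are sourced by the potentials of the reference, whose $q$ is larger by 6\%. This lowers $\Phi$ by about 0.9\% today and by less than 0.3\% at $z\ge1$. The window adds a small iSW term of its own. Appendix \ref{appB} estimates it as a deficit of at most about 3\% near $\ell\sim15$, which is below cosmic variance. We expect these effects to shift $\chi^2$ by an amount of order one.

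\section{Conclusions and Discussions}\label{concl}

We have constructed a two-scalar model in Einstein gravity, with positive kinetic terms and positive energy, that reaches $H_0=73.5~\kms$ with the primary CMB spectra of the Planck model. Reference \cite{Source} could obtain a high $H_0$ or a good fit, but not both, and it needed a ghost. The present model also avoids the low $\Omega_m^{(0)}$ of modified recombination \cite{Lee2} and the suppressed growth of hyperlight late matter \cite{BSW}. It realizes the scaling symmetry without a mirror sector, with standard BBN and with no present-day fifth force. The same transition that restores $\Omega_m^{(0)}$ produces a distance excess of the sign that DESI prefers.

The model can be tested. The age of the Universe is $12.8$~Gyr, as in any flat $\Lambda$CDM-like history with these values of $H_0$ and $\Omega_m^{(0)}$, so the oldest stars constrain it. The present baryon fraction is $f_b/\lambda^2=0.137$ instead of $0.156$. Atomic frequencies change by several percent across the window, which would affect the dark-age 21~cm signal.

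The result has three limitations. First, it is an existence result. The functions $A$, $B$ and $V$ are designed, and $\lambda$ and the position of the window are fitted, so $H_0$ is accommodated and not predicted. No symmetry protects $V$ from loops of the particles whose masses vary. Because whole functions are tuned, we do not quote information criteria. Second, Table \ref{chi} uses compressed data and should not be compared numerically with the full-likelihood results of Refs.~\cite{WorldCup,Cooray}. Third, the analysis is linear and uses rate equations for recombination. A radiative-transfer treatment that includes the drift of line frequencies would change the function $B$ obtained from Eq.~(\ref{rule}). Nonlinear regions in which $\sigma$ vanishes have not been studied.

\appendix

\section{The electron mass history}\label{appA}

Let $N=\ln a$. We assume the following properties of the recombination equations, which hold for the usual effective-level models of hydrogen and helium.
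\begin{enumerate}
\item The equations for the ion fractions $x_j$ and the gas temperature $T_g$ are locally Lipschitz in these variables and in $B>0$.
\item They keep the fractions in their physical range, and they keep $T_g$ between positive bounds on finite intervals.
\item Free electrons are removed only by recombination, with coefficients at most $B^{-2}\alpha_j(T_g/B)$. Each $\alpha_j$ is bounded when its argument is bounded away from zero.
\end{enumerate}

Start at $t_i$ with $x=\bar x$, and substitute Eq.~(\ref{rule}). By property 1 there is a unique local solution. Since $x$ is bounded above and $\bar x$ has a positive minimum on $[t_i,t_1]$, $B$ is bounded above. Hence $T_g/B$ is bounded away from zero, and $\alpha_j\le\alpha_{\max}$ for some constant. Using $\sum_jx_j\le x$ with Eqs.~(\ref{scale}) and (\ref{rule}),
\be
\frac{d\ln x}{dN}\ge-\frac{\alpha_{\max}\,nx}{B^2H}
=-\frac{\alpha_{\max}\,\bar n\bar x}{\bar H}.
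\ee
The right-hand side is bounded, so $x$ and $B$ stay away from zero. The solution remains in a compact set on which property 1 holds. It therefore extends to all of $[t_i,t_1]$.

To prove Eq.~(\ref{range}), take the three-level hydrogen atom \cite{Peebles} with $T_g=T$:
\be
-\frac{d\ln x}{dN}=C\,\frac{\alpha nx}{H}\left[1-{\cal S}\,\frac{1-x}{x^2}\right],
\label{peebles}
\ee
where
\be
C=\frac{\Lambda_{2\gamma}+R_\alpha}{\Lambda_{2\gamma}+R_\alpha+\beta},\quad
{\cal S}=\Big(\frac{m_eT}{2\pi}\Big)^{3/2}\frac{e^{-E_I/T}}{n}.
\ee
The ionization energy $E_I$ and the two-photon rate $\Lambda_{2\gamma}$ are proportional to $B$. The Lyman-$\alpha$ escape rate is $R_\alpha\propto B^3H/[n(1-x)]$. The recombination and photoionization coefficients are $\alpha=B^{-2}\alpha_0(T/B)$ and $\beta=B\beta_0(T/B)$, with $\alpha_0$ decreasing and $\beta_0$ increasing.

Put $\mu=B/\lambda$, so that $x=\lambda\mu^2\bar x$. Equation (\ref{scale}) gives
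\begin{align}
\frac{\alpha nx}{H}&=\alpha_0(\bar T/\mu)\,\frac{\bar n\bar x}{\bar H},\label{f1}\\
{\cal S}&=\bar{\cal S}\,\mu^{3/2}e^{(1-\mu)\bar E_I/\bar T},\\
\frac{\Lambda_{2\gamma}+R_\alpha}{\beta}&=
\frac{1}{\beta_0(\bar T/\mu)}\left[\bar\Lambda_{2\gamma}+\bar R_\alpha\frac{x(1-\bar x)}{\bar x(1-x)}\right].
\end{align}
Begin with $x=\bar x$, at a time when hydrogen is still ionized and $\bar E_I/\bar T>\frac32\sqrt\lambda$. The reference plasma is recombining, so its bracket in Eq.~(\ref{peebles}) is nonnegative.

At $\mu=1$ we have $x>\bar x$. The factor (\ref{f1}) and ${\cal S}$ have their reference values, $C\ge\bar C$, and the bracket is strictly larger than in the reference. So $x/\bar x$ decreases, and with it $\mu$.

At $\mu=\lambda^{-1/2}$ we have $x=\bar x$. The factor (\ref{f1}) and $C$ are at most their reference values. Also ${\cal S}>\bar{\cal S}$, because $\mu^{3/2}e^{-\mu\bar E_I/\bar T}$ is decreasing on $[\lambda^{-1/2},1]$. The bracket is thus strictly smaller than in the reference, and $\mu$ increases.

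The flow points inward at both ends of $[\lambda^{-1/2},1]$, which proves Eq.~(\ref{range}).

\section{Corrections to the potential}\label{appB}

We evaluate the sources in Eq.~(\ref{zeta}) on the zeroth-order solution (\ref{y}). By Eq.~(\ref{map}) the model and the reference are in the same state at $t_1$, so only later times contribute to their difference. In the matter era $H\propto F^{1/2}a^{-3/2}$ with $F$ nondecreasing, so
\be
\frac25\le y\le\frac25\sqrt F .
\ee

\emph{Radiation.} Outside the horizon $u_r=u$, and there is no correction. Well inside it $u_r$ averages to zero, and $d\ln\zeta/dN=-2\Omega_ry$. To first order $\Omega_r=\Omega_{r1}a_1/(aF)$, where $\Omega_{r1}=a_{\rm eq}/s_1^2$ is the radiation fraction at $t_1$. Hence $\int\Omega_ry\,dN$ lies between $2\Omega_{r1}/(5\lambda)$ and the reference value $2\Omega_{r1}/5$. The final amplitudes satisfy
\be
0\le\ln\frac{\zeta}{\bar\zeta}\le\frac45\,\Omega_{r1}\Big(1-\frac1\lambda\Big).
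\ee
The benchmark has $\Omega_{r1}=0.046$, and the bound is 0.24\%. For modes that cross the horizon near the window, $u_r-u$ is of order $u$. Their correction has the same order, but we have not determined its coefficient.

\emph{Baryon lag.} The $J$ term contributes $\kappa^2J/(2a^3H)\propto a^{-3/2}F^{-1/2}$ to $d\zeta/dN$. For $F=1$ its integral is $f_bH(u_b-u)$ evaluated at $t_1$. The factor $F^{-1/2}$ reduces this by a fraction of at most $1-\lambda^{-1/2}$. So the lag contributes
\be
\left|\frac{\zeta-\bar\zeta}{\bar\zeta}\right|\le\frac25f_b\big(1-\lambda^{-1/2}\big)\left|1-\frac{u_b}{u}\right|_{t_1}.
\ee
The prefactor is 0.21\% in the benchmark. The last factor is of order one at the drag epoch and then decays roughly as $a^{-3/2}$, so it is below one at $t_1$.

\emph{Estimate of the iSW term.} Near the window write $\Phi=\frac35\zeta(1+g)$, so that $g=-\frac53(y-\frac25)\le0$. Equation (\ref{y}) gives $dy/dN=1-(5-\epsilon)y/2$. To first order in $\ln\lambda$ it follows that $\int g\,d\ln\tau=-\frac1{15}\ln\lambda$.

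We use the flat-sky approximation and a scale-invariant spectrum, and place the Sachs--Wolfe source $\Phi/3$ at $\tau\simeq0$. A source at time $\tau$ is correlated with it by the factor $\xi K_1(\xi)$, where $\xi=\ell\tau/\tau_0$, $\tau_0$ is the present conformal time and $K_n$ is a modified Bessel function. The cross term with the iSW source $2\,d\Phi/d\tau$ is
\be
\frac{\Delta C_\ell}{C_\ell}\simeq12\int\xi K_1\,dg=12\int g\,\xi^2K_0\,d\ln\tau .
\ee
The function $\xi^2K_0$ has its maximum $0.48$ at $\xi\simeq1.55$. The deficit is thus at most about $0.39\ln\lambda=2.6\%$. Using Minkowski's inequality and $\int_0^\infty\xi^5K_0^2\,d\xi=16/15$,
\be
\sum_\ell\Big(\ell+\frac12\Big)\Big(\frac{\Delta C_\ell}{C_\ell}\Big)^2\lesssim
\frac{16}{15}\Big(\frac{4\tau_0\ln\lambda}{5\tau_1}\Big)^2\simeq0.6
\ee
for the benchmark value $\tau_0/\tau_1\simeq14$. In this approximation the feature is below cosmic variance even on the full sky.

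\end{document}
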